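\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\title{\bf Contractible sets of prescribed size\\ in triconnected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\def\q#1.{{\bf #1.}}
\def\dist{{\rm dist}}

\renewcommand*{\proofname}{\bf Proof}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}

\maketitle

\section*{Introduction}

It is well known that the vertex set of a biconnected graph can be divided into two connected parts of any prescribed sizes. In a triconnected graph it is natural to ask that one of the parts be biconnected. A connected set of vertices whose deletion leaves a biconnected graph is called {\it contractible}.

In 1961 W.\,T.\,Tutte~\cite{T61} proved that every triconnected graph on at least five vertices has a contractible set of two vertices. In 1994 W.\,McCuaig and K.\,Ota~\cite{MO} found contractible sets of three vertices and made the following conjecture: {\it for every~$m$, every sufficiently large triconnected graph has a contractible set of exactly~$m$ vertices.} M.\,Kriesell~\cite{Kr00} proved it for $m=4$. For $m=5$ he proved it for cubic graphs and for graphs of average degree close to~3~\cite{Kr07}, and N.\,Vlasova~\cite{V} completed this case. The analogous statement for graphs of higher connectivity is false~\cite{M}.

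The relative position of minimum cutsets is by now well understood. It was described by Tutte~\cite{T66} for biconnected graphs and by D.\,V.\,Karpov and A.\,V.\,Pastor~\cite{KP} for triconnected graphs; see also~\cite{CK,BCKP}. Such descriptions show how a contractible set can be enlarged. The difficulty is that sometimes the only possible enlargement is by a whole path, and then the size jumps over~$m$. For arbitrary $m\ge5$ the closest results known to us are the following two. Karpov~\cite{K} found a contractible set~$W$ with $m\le|W|\le 2m-4$ in every triconnected graph on at least $2m+1$ vertices. N.\,Karol~\cite{Kar} obtained the exact size~$m$ when the minimum degree is at least $\lfloor(2m+1)/3\rfloor+2$. To our knowledge, the conjecture has remained open for $m\ge6$ even for cubic graphs, and no bound on the minimum degree independent of~$m$ was known to suffice.

In this paper we prove the McCuaig--Ota conjecture, for all~$m$, for two classes of graphs (theorem~\ref{tmain}):

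\smallskip
1) {\it all regular triconnected graphs, in particular all cubic ones;}

2) {\it all triconnected graphs in which $d(u)+d(v)\ge12$ for every edge~$uv$, in particular all those of minimum degree at least~$6$.}
\smallskip

\noindent
We do not prove the full conjecture. It remains open for irregular graphs having an edge with degree sum at most~11.

Our method allows the jumps and counts them. We grow a contractible set from one vertex in two independent directions and show that in each direction about half of all sizes, or more, are attained. Then two attained sizes add up to the required number. The last step is the pigeonhole argument familiar from Schnirelmann's work on sumsets. The growth in one direction is a nonseparating ear decomposition in the sense of Cheriyan and Maheshwari~\cite{CM}, and the way we make an ear nonseparating goes back to Tutte~\cite{T63}. The new ingredients are a choice of ears that pays for every jump (lemmas~\ref{lear} and~\ref{lcount}) and the construction of two independent directions (section~4).

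\section{Basic notations}

All graphs are finite and simple. Throughout the paper $G$ is a triconnected graph and $m$ is a positive integer. We write $d(v)$ for the degree of a vertex and $\dist(u,v)$ for the distance in~$G$.

For $X\subset V(G)$ let $G(X)$ be the subgraph induced on~$X$, and let $N(X)$ be the set of vertices outside~$X$ that have a neighbor in~$X$. The set~$X$ is {\it connected} if $G(X)$ is connected. For disjoint sets $X$ and~$Y$ we denote by $e(X,Y)$ the number of edges between them. Components and paths are identified with their vertex sets. A {\it cutset} of a graph is a set of vertices whose deletion disconnects it.

We use the theorems of Menger and K\"onig in their usual forms~\cite{D}. No other outside result is needed.

\begin{defin}
1) A nonempty set $W\subset V(G)$ is {\it contractible} if it is connected and the graph $G-W$ is biconnected.

2) An edge $uv$ is {\it light} if $d(u)+d(v)\le 11$.

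3) Let $F\subset V(G)$. An {\it ear} of~$F$ is a path $p_1\ldots p_\ell$ in $G-F$, where $\ell\ge1$, such that $xp_1,yp_\ell\in E(G)$ for some distinct $x,y\in F$.
\end{defin}

\begin{rem}
\label{rear}
1) If $G(F)$ is biconnected and $R$ is an ear of~$F$, then $G(F\cup R)$ is biconnected.

2) A connected set that is disjoint from~$F$ and has two distinct neighbors in~$F$ contains an ear of~$F$.
\end{rem}

\begin{lem}
\label{lcomp}
If $G(H)$ is biconnected, then every component of $G-H$ is contractible.

\begin{proof}
Let $Z$ be a component of $G-H$ and let $v\notin Z$. The set $H\setminus\{v\}$ is connected. If $G-Z-v$ had a component~$X$ disjoint from~$H$, then $X$ would have no neighbor in~$Z$. So $N(X)\subset\{v\}$, which is impossible in a triconnected graph. Hence $G-Z-v$ is connected for every~$v$, and $G-Z$ is biconnected.
\end{proof}
\end{lem}

\section{Basic structures}

Here we introduce the configuration that provides two independent directions of growth, and we choose the ears along which the growth proceeds.

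\subsection{Forks}

\begin{defin}
An {\it $m$-fork} is a partition $V(G)=H\cup\{r\}\cup Y_1\cup Y_2$ with the following properties.

$1^\circ$ Either $G(H)$ is biconnected or $|H|=2$.

$2^\circ$ There is no edge between $Y_1$ and~$Y_2$.

$3^\circ$ For $i=1,2$ the set $Y_i\cup\{r\}$ is connected and $|Y_i|\ge m$.

We call $H$ the {\it base}, $r$ the {\it root}, and $Y_1,Y_2$ the {\it sides} of the fork.
\end{defin}

\begin{lem}
\label{lfork}
The graph $G$ has an $m$-fork in each of the following cases.

$1)$ There is a cutset $S$ with $|S|=3$ such that the components of $G-S$ can be divided into two groups, each containing at least $m$ vertices.

$2)$ There are a contractible set~$Z$ and a vertex $r\in Z$ such that two different components of $G(Z)-r$ contain at least $m$ vertices each.

\begin{proof}
1) Take any $r\in S$, put $H=S\setminus\{r\}$, and take the two groups as the sides. Every component of $G-S$ is adjacent to~$r$, because $G$ is triconnected.

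2) Put $H=V(G)\setminus Z$. Let $Y_1$ be one of the two components and let $Y_2=Z\setminus(Y_1\cup\{r\})$.
\end{proof}
\end{lem}

\subsection{Nonseparating ears}

A vertex outside a shortest path has at most three neighbors on it. A shortest ear, however, may separate the graph. The next lemma gives a nonseparating ear that keeps this property, apart from one exceptional edge at each of its vertices.

\begin{lem}
\label{lear}
Let $|F|\ge2$ and $r\notin F$. Let $Y$ be a nonempty set disjoint from $F\cup\{r\}$ such that $Y\cup\{r\}$ is connected and $N(Y)\subset F\cup\{r\}$. Then $Y$ contains an ear~$R$ of~$F$ such that the set $C=(Y\cup\{r\})\setminus R$ is connected and one of the following statements holds.

$1^\circ$ $|R|=1$.

$2^\circ$ $R$ is an induced path on at least two vertices, each of its ends has exactly one neighbor in~$F$, and its inner vertices have none. Moreover, some of the edges between $R$ and~$C$ can be marked so that

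{\rm(a)} every vertex of $R$ is incident with at most one marked edge;

{\rm(b)} all edges between $R$ and $r$ are marked;

{\rm(c)} if $v\in C$ is joined to $R$ by $k>0$ unmarked edges, then $k+e(v,F)\le3$.

\begin{proof}
In this proof all ears are ears of~$F$. Put $K=Y\cup\{r\}$. If some $q\in Y$ has two neighbors in~$F$ and $K\setminus\{q\}$ is connected, we take $R=\{q\}$. Assume that there is no such vertex.

\q1. {\it We may assume that $Y$ is connected and that every vertex of~$Y$ has at most one neighbor in~$F$.}

Consider the pairs $(r',Y')$, where $r'$ is either~$r$ or a vertex of~$Y$ with at least two neighbors in~$F$, and $Y'$ is a component of $G(K)-r'$ not containing~$r$. Choose a pair with $|Y'|$ minimal. The set $K\setminus Y'$ is connected and contains $r$ and~$r'$.

Suppose that $q\in Y'$ has two neighbors in~$F$. Then $G(K)-q$ has a component not containing~$r$. This component lies in $Y'\setminus\{q\}$, contrary to the choice of the pair. So there is no such~$q$. Since $N(Y')\subset F\cup\{r'\}$, an ear that satisfies the lemma for $(r',Y')$ satisfies it also for $(r,Y)$. We therefore replace $(r,Y)$ by $(r',Y')$.

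\q2. Call a connected set $C$ with $r\in C\subset K$ {\it admissible} if the set $\Omega=K\setminus C$ contains an ear and some edges between $\Omega$ and~$C$ can be marked so that (a), (b), (c) hold with $\Omega$ in place of~$R$.

Since $G$ is triconnected and $|F|\ge2$, the set $Y$ has at least two neighbors in~$F$. Hence it contains an ear, and $\{r\}$ is admissible. Let $C$ be a maximal admissible set, with a fixed marking. Let $R=p_1\ldots p_\ell$ be a shortest ear in $\Omega=K\setminus C$, and let $x\ne y$ be the neighbors of $p_1$ and~$p_\ell$ in~$F$. By item~1 we have $\ell\ge2$.

The path $R$ is induced. If an inner vertex~$p_i$ had a neighbor in~$F$, then $p_1\ldots p_i$ or $p_i\ldots p_\ell$ would be a shorter ear. So the inner vertices have no neighbors in~$F$. Furthermore,
\begin{equation}
\label{e3}
e(v,R)+e(v,F)\le3\qquad\mbox{for every } v\in\Omega\setminus R.
\end{equation}
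Indeed, the neighbors of $v$ on~$R$ lie among three consecutive vertices, for otherwise $R$ could be shortened through~$v$. This proves~(\ref{e3}) if $e(v,F)=0$. If $v$ has a neighbor $z\in F$, we may assume by symmetry that $z\ne x$. Then $p_1\ldots p_iv$ is an ear for every neighbor $p_i$ of~$v$. Hence $i\ge\ell-1$, and $e(v,R)\le2$.

It remains to prove that $\Omega=R$. Assume the contrary and consider two cases.

\q{2.1}. {\it Some component $X$ of $G(\Omega\setminus R)$ is adjacent to~$C$.} All edges between $X$ and $\Omega\setminus X$ end in~$R$. Leave them unmarked. By~(\ref{e3}) the set $C\cup X$ is admissible, a contradiction.

\q{2.2}. {\it No vertex of $\Omega\setminus R$ is adjacent to~$C$.} Let $A$ be the set of vertices of~$R$ that are adjacent to~$C$. It is nonempty, because $K$ is connected. We claim that for some $p\in A$ the set $\Omega\setminus\{p\}$ contains an ear.

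Let $X$ be a component of $G(\Omega\setminus A)$. Then $N(X)\subset F\cup A$. As $r\notin X\cup N(X)$, we have $|N(X)|\ge3$. If $X$ has two neighbors in~$F$, then it contains an ear, and any $p\in A$ will do. Suppose that $X$ has exactly one neighbor $z\in F$, say $z\ne x$. Then it has neighbors $p_i,p_j\in A$ with $i<j$, and the set $\{p_1,\ldots,p_i\}\cup X$ contains an ear avoiding~$p_j$. Finally, suppose that $X$ has no neighbor in~$F$. Then it has neighbors $p_i,p_j,p_k\in A$ with $i<j<k$, and the set $\{p_1,\ldots,p_i\}\cup X\cup\{p_k,\ldots,p_\ell\}$ contains an ear avoiding~$p_j$. The claim is proved.

Add $p$ to~$C$. Mark all edges from $p$ to $\Omega\setminus R$, and leave the edges from $p$ to $R\setminus\{p\}$ unmarked. Condition~(a) is preserved, since the vertices of $\Omega\setminus R$ had no edges to~$C$. Condition~(c) holds for~$p$, since $p$ has exactly two neighbors in $F\cup R$. Thus $C\cup\{p\}$ is admissible, a contradiction.
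\end{proof}
\end{lem}

\section{Contractible sets inside a fork}

In this section we fix an $m$-fork with base~$H$ and root~$r$, and we count the sizes that are attained in each of its sides.

\subsection{The chain of a side}

Let $Y$ be a side. Apply lemma~\ref{lear} with $F=H$, move the resulting ear from $Y$ to~$F$, and repeat until nothing is left. Numbering the ears in reverse order, we obtain sets
$$\varnothing=X_0\subset X_1\subset\ldots\subset X_k=Y$$
such that every set $X_i\cup\{r\}$ is connected and $R_i=X_i\setminus X_{i-1}$ is an ear of $F_i=H\cup(Y\setminus X_i)$ as in lemma~\ref{lear}.

\begin{defin}
We call $X_0,\ldots,X_k$ the {\it chain} of the side~$Y$. An ear $R_i$ is {\it long} if $|R_i|\ge2$.
\end{defin}

\begin{lem}
\label{lcount}
For every $j\in\{1,\ldots,k\}$ the following statements hold.

$1)$ If $G$ has no light edges, then $|X_j|<2j$.

$2)$ If $G$ is regular of degree $d\ge4$, then $|X_j|<2j$.

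$3)$ If $G$ is cubic, then $|X_j|\le 2j+e(r,Y)-2$.

\begin{proof}
Suppose that among $R_1,\ldots,R_j$ there are $a$ one-vertex ears and $b$ long ears, and that the long ears contain $\lambda$ vertices in total. Thus $j=a+b$ and $|X_j|=a+\lambda$. In items~1 and~2 we may assume that $b\ge1$, since otherwise $|X_j|=j$.

A vertex $p$ of a long ear~$R_i$ has exactly two neighbors in $F_i\cup R_i$. Its other $d(p)-2$ neighbors lie in $X_{i-1}\cup\{r\}$.

\smallskip
1) For each long ear $R_i$ with $i\le j$, let every unmarked edge between $R_i$ and $X_{i-1}$ be {\it sent} by~$R_i$ and {\it received} by its end in~$X_{i-1}$.

By (a) and~(b), a vertex $p\in R_i$ contributes at least $d(p)-3\ge0$ sent edges. Two consecutive vertices of~$R_i$ contribute at least~6, since the edge joining them is not light. Hence $R_i$ sends at least $6\lfloor|R_i|/2\rfloor\ge3(|R_i|-1)$ edges, and at least $3(\lambda-b)$ edges are sent in total.

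Every vertex $v$ receives at most three edges. Indeed, let $i$ be the least index such that $v$ receives an edge from~$R_i$. The edges it receives from other ears join it to~$F_i$, so the bound follows from~(c) for~$R_i$. Next, every edge received by a vertex of~$R_h$ comes from~$F_h$. So the vertices of a long ear receive at most two edges altogether.

Therefore $3(\lambda-b)\le3a+2b$, and $|X_j|=a+\lambda\le2a+\frac53b<2j$.

\smallskip
2), 3) Let $G$ be regular of degree $d\ge3$, and put $f_i=e(X_i,F_i)-e(X_i,r)$. Then $f_0=0$ and
$$f_i-f_{i-1}=e(R_i,F_i)-e(R_i,X_{i-1}\cup\{r\}).$$
For a long ear this difference equals $2-(d-2)|R_i|$. For a one-vertex ear it is at most $d-2$, because this vertex has a neighbor in $X_{i-1}\cup\{r\}$. On the other hand, $f_j\ge2-e(r,Y)$, because $R_j$ is an ear of~$F_j$. Consequently,
$$(d-2)(\lambda-a)\le 2b+e(r,Y)-2.$$

For $d=3$ this gives $a+\lambda\le2a+2b+e(r,Y)-2$, as required. Let $d\ge4$. The root has a neighbor in the other side, so $e(r,Y)\le d-1$. Hence
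$$\lambda-a\le\frac{2b+d-3}{d-2}<b+1\le2b,$$
and $a+\lambda<2j$.
\end{proof}
\end{lem}

\subsection{Joining the two sides}

\begin{thm}
\label{tfork}
Let $G$ be regular or have no light edges. If $G$ has an $m$-fork, then it has a contractible set of exactly $m$ vertices.

\begin{proof}
Let $X_0,X_1,\ldots$ and $X'_0,X'_1,\ldots$ be the chains of the sides $Y_1$ and~$Y_2$. Let $j$ and $j'$ be the least indices with $|X_j|\ge m$ and $|X'_{j'}|\ge m$.

By lemma~\ref{lcount} we have $m\le2j$ and $m\le2j'$, and at least one of these inequalities is strict. For a cubic graph this holds because the positive numbers $e(r,Y_1)$ and $e(r,Y_2)$ have sum at most~3. Thus $j+j'>m$.

The sets
$$\{\,|X_i| : 0\le i<j\,\}\qquad\mbox{and}\qquad\{\,m-1-|X'_h| : 0\le h<j'\,\}$$
lie in $\{0,\ldots,m-1\}$ and have $j$ and $j'$ elements. So they intersect, and $|X_i|+|X'_h|=m-1$ for some $i<j$ and $h<j'$. The set $W=X_i\cup\{r\}\cup X'_h$ is connected and has $m$ vertices.

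The set $V(G)\setminus W=H\cup(Y_1\setminus X_i)\cup(Y_2\setminus X'_h)$ is obtained from~$H$ by successively adding ears. If $G(H)$ is biconnected, then so is $G-W$. Let $|H|=2$. Both $Y_1\setminus X_i$ and $Y_2\setminus X'_h$ are nonempty, so each of them contains the last ear of its chain, which is an ear of~$H$. These two ears form a cycle together with~$H$. Adding the remaining ears to this cycle, we see again that $G-W$ is biconnected.
\end{proof}
\end{thm}

\section{Existence of forks}

A large graph has either two distant vertices or a vertex of large degree. We treat these two situations in turn.

\subsection{Distant vertices}

No assumption on the degrees is made in this subsection.

\begin{defin}
A {\it span} is a triple $(Z,s,t)$, where $Z$ is a contractible set and $s,t$ are vertices of~$Z$, each of which has a neighbor outside~$Z$. The {\it length} of the span is $\dist(s,t)$.
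\end{defin}

\begin{lem}
\label{lspan}
Let $G$ have no $m$-fork, and let $(Z,s,t)$ be a span of length at least $2m+3$. Then there are a set $D\subset Z$, a set~$S$ with $|S|\le4$, and a span $(Z',s',t')$ such that

$1)$ $N(D\setminus S)\subset S$;

$2)$ $S$ contains a vertex of $Z\setminus D$;

$3)$ $Z'\subset D$ and $\dist(s',t')\ge\dist(s,t)-2m$.

\begin{proof}
We may assume that $Z$ is minimal among the contractible sets containing $s$ and~$t$. Put $H=V(G)\setminus Z$. Then
\begin{equation}
\label{emin}
\mbox{every ear of $H$ meets every $s$--$t$ path of $G(Z)$.}
\end{equation}
Otherwise we could add the ear to~$H$, and lemma~\ref{lcomp} would give a smaller contractible set containing $s$ and~$t$.

\q1. Fix an $s$--$t$ path $Q$ in $G(Z)$. Let $s=c_0,c_1,\ldots,c_q=t$ be the vertices that lie on all $s$--$t$ paths of $G(Z)$, in their order along~$Q$. By item~2 of lemma~\ref{lfork}, for every~$i$ we have $\dist(s,c_i)<m$ or $\dist(c_i,t)<m$. Let $u=c_i$ be the last of these vertices with $\dist(s,c_i)<m$, and let $w=c_{i+1}$. Then $\dist(w,t)<m$, and hence
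$$\dist(u,w)\ge\dist(s,t)-2m+2\ge5.$$

No vertex separates $u$ from~$w$ in $G(Z)$, since it would be one of the $c_i$ and would lie between them. By Menger's theorem $G(Z)$ contains two $u$--$w$ paths $P_1,P_2$ with disjoint interiors. Let $D$ be the component of $G(Z)-\{u,w\}$ that contains the interior of~$P_2$. Let $Q_s$ and $Q_t$ be the $s$--$u$ and $w$--$t$ segments of~$Q$.

Every vertex of~$D$, and every inner vertex of~$P_1$, is joined to $t$ in $G(Z)-u$ and to $s$ in $G(Z)-w$. So it lies neither on $Q_s$ nor on~$Q_t$. In particular, $Q_sP_1Q_t$ and $Q_sP_2Q_t$ are $s$--$t$ paths.

\q2. {\it There are no three disjoint edges between $D$ and~$H$.} Suppose that such edges exist. From the end of each of them in~$D$, follow a path in $G(D)$ until it first meets the interior of $P_1$ or of~$P_2$. Two of the three paths stop on the same~$P_l$. Together with the interior of~$P_l$ they form a connected set that has two distinct neighbors in~$H$ and is disjoint from $Q_sP_{3-l}Q_t$. This contradicts~(\ref{emin}).

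By K\"onig's theorem the edges between $D$ and~$H$ can be covered by at most two vertices. Let $S$ consist of these vertices together with $u$ and~$w$. Then statements~1 and~2 hold.

\q3. The vertices $s$ and $t$ have neighbors in~$H$, and these are distinct because $\dist(s,t)>2$. So $Q_sP_1Q_t$ is an ear of~$H$. Add it to~$H$, and let $Z'$ be the component of the rest of the graph that contains the interior of~$P_2$. By lemma~\ref{lcomp} the set $Z'$ is contractible, and clearly $Z'\subset D$. Let $s'$ and $t'$ be the neighbors of $u$ and~$w$ on~$P_2$. Then $(Z',s',t')$ is a span of length at least $\dist(u,w)-2\ge\dist(s,t)-2m$.
\end{proof}
\end{lem}

\begin{thm}
\label{tdiam}
If two vertices of $G$ are at distance at least $60m^2$, then $G$ has an $m$-fork.

\begin{proof}
Assume the contrary. Join the two vertices by three paths with disjoint interiors. Two of the paths form a cycle~$H_0$. Let $Z_1$ be the component of $G-H_0$ that contains the interior of the third path, and let $s_1,t_1$ be the ends of this interior. Then $(Z_1,s_1,t_1)$ is a span of length at least $60m^2-2$.

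Put $J=8m+1$ and apply lemma~\ref{lspan} $J$ times. We obtain sets
$$Z_1\supset D_1\supset Z_2\supset\ldots\supset D_J\supset Z_{J+1}$$
and sets $S_1,\ldots,S_J$ with $|S_j|\le4$ and $N(D_j\setminus S_j)\subset S_j$. We also obtain vertices $w_j\in S_j\cap(Z_j\setminus D_j)$, which are pairwise distinct. All the spans that arise have length at least $60m^2-2-2mJ\ge40m^2$.

Thus each of the sets $H_0$ and $Z_{J+1}$ contains a path on at least $40m^2\ge(4J+1)m$ vertices. The union of all $S_j$ has at most $4J$ vertices. So there are paths $L\subset H_0$ and $M\subset Z_{J+1}$, on $m$ vertices each, that avoid every~$S_j$. Each $S_j$ separates $L$ from~$M$, because $M\subset D_j$ and $L\cap D_j=\varnothing$.

By item~1 of lemma~\ref{lfork}, no three vertices outside $L\cup M$ separate $L$ from~$M$. By Menger's theorem there are four $L$--$M$ paths whose interiors are pairwise disjoint and avoid $L\cup M$. Each $S_j$ consists of exactly one inner vertex of each of these paths. One of the paths, say~$P$, contains at least $2m+1$ of the vertices~$w_j$. Choose $r=w_j$ so that $P$ has at least $m$ inner vertices on each side of~$r$.

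Let $H$ be the union of the other three paths and of the shortest segments of $L$ and~$M$ that contain their ends. It consists of three paths with common ends and disjoint interiors, so $G(H)$ is biconnected. Let $Z$ be the component of $G-H$ that contains the interior of~$P$. It is contractible by lemma~\ref{lcomp}, and $Z\cap S_j=\{r\}$. The two parts into which $r$ divides the interior of~$P$ are separated by~$S_j$. So they lie in different components of $G(Z)-r$, and item~2 of lemma~\ref{lfork} gives an $m$-fork, a contradiction.
\end{proof}
\end{thm}

\subsection{A vertex of large degree}

\begin{defin}
A triconnected graph without light edges is {\it reduced} if none of its proper spanning subgraphs is a triconnected graph without light edges.
\end{defin}

Throughout this subsection $G$ is a reduced graph without an $m$-fork, and $r$ is a vertex with $d(r)\ge(m+4)^9$.

\begin{lem}
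\label{lnb}
Every neighbor $u$ of $r$ has degree at most $m+8$.

\begin{proof}
Let $d(u)\ge10$. In $G-ru$ the vertices $r$ and $u$ have degree at least~9, and all vertices have degree at least~3. So this graph has no light edges, and therefore it is not triconnected. Let $S$ be a cutset of $G-ru$ with $|S|\le2$. Since $G-S$ is connected, the graph $G-ru-S$ has exactly two components $A\ni u$ and $B\ni r$.

The set $S\cup\{r\}$ separates $A$ from $B\setminus\{r\}$ in~$G$, and $|B\setminus\{r\}|\ge d(r)-3\ge m$. By item~1 of lemma~\ref{lfork} we have $|A|<m$. Hence $d(u)\le|A|+2\le m+1$.
\end{proof}
\end{lem}

The set $\{r\}$ is contractible. Let $W$ be a largest contractible set with $|W|\le m$ that consists of~$r$ and some of its neighbors. In the next lemma we assume that $|W|<m$.

Put $F=G-W$ and $U=N(r)\setminus W$. By the choice of~$W$, for every $u\in U$ the graph $F-u$ is not biconnected. So $u$ belongs to a 2-vertex cutset of~$F$. Let $T$ be the set of vertices of~$F$ that have a neighbor in $W\setminus\{r\}$. By lemma~\ref{lnb} we have $|T|\le\tau$, where $\tau=m(m+8)$.

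\begin{defin}
1) A {\it fragment} is a component of $F-S$, where $S$ is a 2-vertex cutset of~$F$. A fragment is {\it free} if it is disjoint from~$T$.

2) A vertex $u\in U$ is {\it essential} if it belongs to a 2-vertex cutset of~$F$ that separates two vertices of~$T$.
\end{defin}

A fragment is adjacent to both vertices of its cutset, since $F$ is biconnected. A free fragment contains a vertex of~$U$, since $G$ is triconnected. If a free fragment is a single vertex, then this vertex has degree~3 in~$G$. The following argument is the usual one for minimal fragments; compare~\cite[lemma~3]{Kr00}.

\begin{lem}
\label{less}
Let $|W|<m$. Then the following statements hold.

$1)$ Every free fragment is a single vertex.

$2)$ At least $|U|/3$ vertices of $U$ are essential.

\begin{proof}
1) Otherwise let $D$ be a minimal free fragment with $|D|\ge2$, and let $\{x,y\}$ be its cutset. Choose $v\in D\cap U$, of degree~3 if possible. Let $\{v,v'\}$ be a cutset of~$F$. We claim that some fragment $E\subset D\setminus\{v\}$ is adjacent to~$v$.

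If a component of $F-\{v,v'\}$ contains neither $x$ nor~$y$, then it is adjacent to $v\in D$ and hence lies in~$D$. We take it as~$E$.

Otherwise $F-\{v,v'\}$ has exactly two components $E_1\ni x$ and $E_2\ni y$. Let $D'\ne D$ be a component of $F-\{x,y\}$. The set $D'\cup\{x,y\}$ is connected and avoids~$v$, so $v'\in D'$. Since $|D|\ge2$, we may assume that $D\cap E_1\ne\varnothing$. All neighbors of $D\cap E_1$ in~$F$ lie in $\{x,v\}$, and we take a component of $G(D\cap E_1)$ as~$E$. The claim is proved.

The fragment $E$ is free. By the minimality of~$D$ it is a single vertex, which lies in $D\cap U$ and has degree~3. By the choice of~$v$ we then have $d(v)=3$. So the edge between $v$ and $E$ is light, a contradiction.

\smallskip
2) If $u\in U$ is not essential, then a cutset containing~$u$ has a free fragment. By item~1, $u$ is adjacent to a vertex $v\in U$ of degree~3. The vertex $v$ is essential, since otherwise it would also have a neighbor of degree~3. As $v$ has only two neighbors in~$F$, there are at most twice as many inessential vertices as essential ones.
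\end{proof}
\end{lem}

\begin{thm}
\label{tdeg}
Let $G$ be a reduced graph without an $m$-fork, and let $G$ have a vertex of degree at least $(m+4)^9$. Then $G$ has a contractible set of exactly $m$ vertices.

\begin{proof}
We keep the notation introduced above and show that $|W|=m$. Assume that $|W|<m$.

There are at most $\tau^2/2$ pairs of vertices in~$T$. By lemma~\ref{less}, for some pair $a,b\in T$ at least $2|U|/(3\tau^2)$ vertices of~$U$ belong to 2-vertex cutsets of~$F$ separating $a$ from~$b$. Let $Q$ and $Q'$ be $a$--$b$ paths in~$F$ with disjoint interiors. Each of these cutsets consists of an inner vertex of~$Q$ and an inner vertex of~$Q'$. We may assume that at least half of the vertices just found lie on~$Q$. Denote them by $u_1,\ldots,u_M$, in order from $a$ to~$b$. Since $\tau+1\le(m+4)^2$, we have
$$M\ge\frac{d(r)-m}{3\tau^2}\ge(\tau+1)(2m+3).$$
Each $u_j$ forms a cutset with a vertex of~$Q'$. Therefore
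\begin{equation}
\label{esep}
\mbox{in $F-Q'$ the vertex $u_j$ separates the two parts of $Q-\{a,u_j,b\}$.}
\end{equation}

Select $\tau+1$ disjoint groups, each consisting of $2m+3$ consecutive vertices of the list $u_1,\ldots,u_M$. To a group $u_i,\ldots,u_l$ assign the component of $F-Q'-\{u_i,u_l\}$ that contains the part of~$Q$ strictly between $u_i$ and~$u_l$. By~(\ref{esep}) this component contains no other vertex of~$Q$, and the components assigned to different groups are disjoint. So one of them is disjoint from~$T$. Denote it by~$Z$, and let $u_i,\ldots,u_l$ be its group.

In $G$ we have $N(Z)\subset Q'\cup\{u_i,u_l,r\}$. Let $H$ be the cycle that goes from $a$ along~$Q$ to~$u_i$, through~$r$ to~$u_l$, along~$Q$ to~$b$, and back to~$a$ along~$Q'$. It contains $N(Z)$ and is disjoint from~$Z$. So $Z$ is a component of $G-H$, and it is contractible by lemma~\ref{lcomp}.

By~(\ref{esep}) the vertex $u_{i+m+1}$ separates $u_{i+1},\ldots,u_{i+m}$ from $u_{i+m+2},\ldots,u_{l-1}$ in $G(Z)$. Each of these two groups has $m$ vertices and lies in one component of $G(Z)-u_{i+m+1}$. Item~2 of lemma~\ref{lfork} gives an $m$-fork, a contradiction.
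\end{proof}
\end{thm}

\section{Contractible sets in large graphs}

We now combine the three theorems proved above.

\begin{thm}
\label{tmain}
Let $m\ge1$, and let $G$ be a triconnected graph on at least $(m+4)^{540m^2}$ vertices. Suppose that one of the following conditions holds.

$1^\circ$ $G$ is regular.

$2^\circ$ $d(u)+d(v)\ge12$ for every edge $uv$ of~$G$.

\noindent
Then there is a set $W$ of exactly $m$ vertices such that $G(W)$ is connected and $G-W$ is biconnected.

\begin{proof}
A regular graph of degree at least~6 satisfies~$2^\circ$. A contractible set of a spanning subgraph is contractible in~$G$. So we may assume that $G$ is either regular of degree at most~5 or reduced.

If $G$ has an $m$-fork, we apply theorem~\ref{tfork}. Otherwise, by theorem~\ref{tdiam}, the diameter of~$G$ is less than $60m^2$. A graph of such diameter with all degrees less than $(m+4)^9$ has fewer than $(m+4)^{540m^2}$ vertices. Hence $G$ has a vertex of degree at least $(m+4)^9>5$. Then $G$ is reduced, and we apply theorem~\ref{tdeg}.
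\end{proof}
\end{thm}

\begin{cor}
The McCuaig--Ota conjecture holds for every $m$ for cubic graphs, for vertex-transitive graphs, and for graphs of minimum degree at least~$6$.
\end{cor}

\begin{rem}
The count in lemma~\ref{lcount} fails for irregular graphs of minimum degree~5. Join two vertices $x$ and~$y$ by four paths with disjoint interiors, each having $3t$ inner vertices, where $t\ge3$. Divide the interior of each path into consecutive triples. For each triple add two new adjacent vertices and join both of them to all vertices of the triple. Finally, add a vertex~$r$ adjacent to all other vertices.

This graph is triconnected and has minimum degree~5. Take a fork with base $\{x,y\}$ and root~$r$, one of whose sides~$Y$ is a component of $G-\{x,y,r\}$. Then $|Y|=5t$, while every ear of $\{x,y\}$ in~$Y$ has at least $3t$ vertices. So the chain of~$Y$ has $k\le2t+1$, and $|X_k|>2k$. This graph is not a counterexample to the conjecture. It shows that in the remaining cases the fork cannot be chosen arbitrarily, or a different count is needed.
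\end{rem}

\begin{thebibliography}{99}

\bibitem{BCKP} R.\,Bourneuf, J.\,Carmesin, J.\,Kurkofka, T.\,Planken. {\it An approximate cactus-decomposition for vertex-connectivity.} arXiv:2611.01772.

\bibitem{CK} J.\,Carmesin, J.\,Kurkofka. {\it Canonical decompositions of 3-connected graphs.} arXiv:2304.00945.

\bibitem{CM} J.\,Cheriyan, S.\,N.\,Maheshwari. {\it Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs.} J. Algorithms {\bf 9} (1988), 507--537.

\bibitem{D} R.\,Diestel. {\it Graph Theory.} 5th ed., Springer, 2017.

\bibitem{Kar} N.\,Karol. {\it Restriction on minimum degree in the contractible sets problem.} arXiv:2212.02079.

\bibitem{K} D.\,V.\,Karpov. {\it Large contractible subgraphs of a 3-connected graph.} Discuss. Math. Graph Theory {\bf 41} (2021), 83--101.

\bibitem{KP} D.\,V.\,Karpov, A.\,V.\,Pastor. {\it The structure of decomposition of a triconnected graph.} arXiv:1203.0662.

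\bibitem{Kr00} M.\,Kriesell. {\it Contractible subgraphs in 3-connected graphs.} J. Combin. Theory Ser.~B {\bf 80} (2000), 32--48.

\bibitem{Kr07} M.\,Kriesell. {\it On small contractible subgraphs in 3-connected graphs of small average degree.} Graphs Combin. {\bf 23} (2007), 545--557.

\bibitem{M} W.\,Mader. {\it High connectivity keeping sets in $n$-connected graphs.} Combinatorica {\bf 24} (2004), 441--458.

\bibitem{MO} W.\,McCuaig, K.\,Ota. {\it Contractible triples in 3-connected graphs.} J. Combin. Theory Ser.~B {\bf 60} (1994), 308--314.

\bibitem{T61} W.\,T.\,Tutte. {\it A theory of 3-connected graphs.} Indag. Math. {\bf 23} (1961), 441--455.

\bibitem{T63} W.\,T.\,Tutte. {\it How to draw a graph.} Proc. London Math. Soc. {\bf 13} (1963), 743--767.

\bibitem{T66} W.\,T.\,Tutte. {\it Connectivity in Graphs.} University of Toronto Press, 1966.

\bibitem{V} N.\,Vlasova. {\it Every 3-connected graph on at least 13 vertices has a contractible set on 5 vertices} (in Russian). Zap. Nauchn. Sem. POMI {\bf 518} (2022).

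\end{thebibliography}

\end{document}
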